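\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\HWP}{\mathrm{HWP}}
\newcommand{\cay}{\mathrm{cay}}
\newcommand{\ol}{\overline}

\title{On the Hamilton-Waterloo Problem with cycle lengths sharing a divisor greater than six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $K_v^*$ for the complete graph of order $v$, with a $1$-factor deleted when $v$ is even. The Hamilton-Waterloo problem is to decide when $K_v^*$ can be factorized into $\alpha$ $C_M$-factors and $\beta$ $C_N$-factors. For positive $\alpha$ and $\beta$, this requires that $M$ and $N$ divide $v$ and that $\alpha+\beta=\lfloor\frac{v-1}{2}\rfloor$.

We prove that these conditions are sufficient, without exception, whenever $\gcd(M,N)\geq7$. In particular, the case $M\mid N$ is now settled for every $M\notin\{3,5\}$. When the greatest common divisor is odd and at least $7$, the result extends to any number of cycle lengths.
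\end{abstract}

\section{Introduction}

All graphs in this paper are simple. We write $tG$ for $t$ vertex-disjoint copies of a graph $G$, $(x_1,\ldots,x_\ell)$ for a cycle $C_\ell$, and $\langle x_0,\ldots,x_\ell\rangle$ for a path of length $\ell$. A {\em factor} of $G$ is a spanning subgraph, and a {\em factorization} is a partition of the edges of $G$ into factors. A {\em $C_\ell$-factor} is a factor all of whose components are $\ell$-cycles. A factorization into Hamiltonian cycles is called {\em Hamiltonian}. The graph $K_v^*$ is $K_v$ for odd $v$, and $K_v$ minus a $1$-factor for even $v$.

The Oberwolfach Problem asks for a factorization of $K_v^*$ into copies of a given $2$-factor. For $C_\ell$-factors the answer is classical.

\begin{theorem}[\cite{AH,ASSW,HS,RW}]\label{OP}
For $v,\ell\geq3$, the graph $K_v^*$ factorizes into $C_\ell$-factors if and only if $\ell\mid v$ and $(v,\ell)\notin\{(6,3),(12,3)\}$.
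\end{theorem}

The Hamilton-Waterloo Problem allows two kinds of factor. As in \cite{BDTpar}, let $\HWP(v;M,N)$ be the set of pairs $(\alpha,\beta)$ such that $K_v^*$ factorizes into $\alpha$ $C_M$-factors and $\beta$ $C_N$-factors. If $\alpha,\beta>0$, such a factorization can exist only when
\begin{equation}\label{nec}
M\mid v,\qquad N\mid v,\qquad \alpha+\beta=\left\lfloor\tfrac{v-1}{2}\right\rfloor.
\end{equation}
Bryant, Danziger and Dean \cite{BDD} showed that \eqref{nec} is sufficient when $M$ is an even divisor of $N$. For odd divisors, Burgess, Danziger and Traetta proved the following.

\begin{theorem}[\cite{BDTpar}]\label{old}
Let $M\geq3$ be an odd proper divisor of $N$, and let $\alpha,\beta>0$ satisfy \eqref{nec}. Then $(\alpha,\beta)\in\HWP(v;M,N)$, except possibly in these cases: $\beta=1$; $\beta=2$ and $N\equiv2M\pmod{4M}$; $N\in\{2M,6M\}$; $v\in\{N,2N,4N\}$; $(M,v)=(3,6N)$.
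\end{theorem}

Similar gaps occur in the results for general $M<N$. Put $L=\mathrm{lcm}(M,N)$. For odd $v$, the paper \cite{BDTodd} leaves open $\alpha=1$, $\beta\in\{1,3\}$ and $v=L$. For even $M$ and $N$, the cases left open by \cite{BD,BDTeven,Hagg} include $1\in\{\alpha,\beta\}$ and $v=L\equiv2\pmod4$ with $\alpha,\beta$ odd. Lengths of distinct parities with a common divisor were studied by Keranen and Pastine \cite{KP}. More recently, Burgess, Danziger, Pastine and Traetta \cite{BDPT} obtained all pairs $(\alpha,\beta)$ when $M>3$, $\gcd(M,N)\geq3$, $4L\mid v$ and $v\geq12L$, with further possible exceptions for $v\in\{16L,24L\}$. See \cite{survey} for a survey. For sufficiently large orders, existence follows from the probabilistic work of Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO} and of Keevash and Staden \cite{KS}, which gives no explicit bound on $v$.

Our main result holds for every order.

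\begin{theorem}\label{main}
Let $v,M,N,\alpha,\beta$ be positive integers with $M\neq N$ and $\gcd(M,N)\geq7$. Then $(\alpha,\beta)\in\HWP(v;M,N)$ if and only if \eqref{nec} holds.
\end{theorem}

For $M\geq7$, this removes all five exceptions from Theorem~\ref{old} and weakens the hypothesis $M\mid N$. We do not resolve the cases of Theorem~\ref{old} with $M\in\{3,5\}$.

When $\gcd(M,N)$ is odd, we prove more: the cycle length of each factor can be prescribed separately.

\begin{theorem}\label{GOP}
Let $n=\lfloor\frac{v-1}{2}\rfloor\geq1$, and let $N_1,\ldots,N_n$ be divisors of $v$, not necessarily distinct, whose greatest common divisor is odd and at least $7$. Then $K_v^*$ has a factorization $\{F_1,\ldots,F_n\}$ in which each $F_i$ is a $C_{N_i}$-factor.
\end{theorem}

The closest earlier construction for several lengths is in \cite{BDTgop}. It requires, among other things, that $v$ be odd and larger than the least common multiple of the lengths, and that no length occur just once.

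Section~\ref{prelim} collects our tools. In Section~\ref{core} we write $v=gk$ and factorize a spanning subgraph of $K_v$ containing $gK_k$, with control over the cycle length of each individual factor. Theorems~\ref{main} and~\ref{GOP} are proved in Section~\ref{final}.

\section{Preliminaries}\label{prelim}

For a graph $G$, the graph $G[k]$ has vertex set $V(G)\times\Z_k$, with $(c,x)$ adjacent to $(c',x')$ whenever $cc'$ is an edge of $G$. For an abelian group $\Gamma$ and $D\subseteq\Gamma\setminus\{0\}$, the Cayley graph $\cay(\Gamma,D)$ joins each $x\in\Gamma$ to $x\pm d$ for all $d\in D$.

\subsection{Hamiltonian and bipartite factorizations}

\begin{theorem}[\cite{BFM}]\label{bfm}
Every connected $4$-regular Cayley graph of a finite abelian group is the union of two Hamiltonian cycles.
\end{theorem}

\begin{theorem}[\cite{Thomason}]\label{thomason}
A $4$-regular graph with a Hamiltonian factorization has at least two such factorizations.
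\end{theorem}

The next two results are used only when $M$ and $N$ are both even. They are also recalled in \cite[Section 2.2]{survey}.

\begin{theorem}[\cite{Hagg}]\label{hagg}
If $u\geq3$ and $F$ is a bipartite $2$-regular graph of order $2u$, then $C_u[2]$ factorizes into two copies of $F$.
\end{theorem}

\begin{theorem}[\cite{BD,BDD}]\label{cubic}
For even $u\geq8$, the graph $K_u$ factorizes into $\frac{u-4}{2}$ Hamiltonian cycles and a cubic graph $Q$ with the following property: $Q[2]$ factorizes into three copies of $F$ whenever $F$ is a bipartite $2$-regular graph of order $2u$ with no $6$-cycle.
\end{theorem}

\subsection{Sequences in $\Z_k$}

Throughout, $\sigma$ denotes the sum of all elements of $\Z_k$. Thus $\sigma=0$ for odd $k$ and $\sigma=k/2$ for even $k$. When $k$ is even, we call the elements of $2\Z_k$ {\em even} and the others {\em odd}.

\begin{theorem}[M. Hall \cite{Hall}]\label{hall}
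If $w_1,\ldots,w_k\in\Z_k$ have sum $0$, then there are orderings $y_1,\ldots,y_k$ and $z_1,\ldots,z_k$ of $\Z_k$ with $y_i+z_i=w_i$ for all $i$.
\end{theorem}

A solution can be {\em shifted}, by subtracting a constant from every $y_i$ and adding it to every $z_i$. In particular, any one of the $z_i$ may be prescribed.

\begin{theorem}[Erd\H os, Ginzburg and Ziv \cite{EGZ}]\label{egz}
Every list of $2k-1$ elements of $\Z_k$ contains $k$ elements with sum $0$.
\end{theorem}

\subsection{Constructing factors of $C_g[k]$}

Let $g\geq3$ be odd, and take $\Z_g\times\Z_k$ as the vertex set of $K_{gk}$. The vertex $(c,x)$ lies in {\em column} $c$ and {\em row} $x$. The {\em layer} of an edge $cc'$ of $K_g$ is the complete bipartite graph between columns $c$ and $c'$. A factor has {\em type} $w\in\Z_k$ if it is a $C_{gt}$-factor, where $t$ is the order of $w$. Note that types $w$ and $-w$ mean the same thing.

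A {\em lift} of a Hamiltonian cycle $H$ of $K_g$ consists of one perfect matching in the layer of each edge of $H$. Once $H$ is oriented, these matchings are permutations of $\Z_k$. The lift has type $w$ exactly when their product around $H$ is conjugate to $x\mapsto x+w$. The matching $\{(c,x)(c',x+d)\mid x\in\Z_k\}$ is said to have {\em label} $d$ on the arc $(c,c')$, and label $-d$ on the arc $(c',c)$. Hence a lift whose labels around $H$ have sum $w$ has type $w$.

Labelled lifts correspond to the rows of the matrices used in \cite{BDTodd,BDTpar}. Both Theorem~\ref{hall} and dihedral groups were applied to such matrices in \cite{BDPT}.

\begin{lemma}\label{add}
Let $H$ and $H'$ be edge-disjoint Hamiltonian cycles of $K_g$, let $F$ be a lift of $H$ of type $w+\sigma$, and let $w_1,\ldots,w_k\in\Z_k$ have sum $0$. Then $F\cup H'[k]$ factorizes into factors of types $w,w_1,\ldots,w_k$, each of which is a lift of a Hamiltonian cycle of $H\cup H'$.
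\end{lemma}

\begin{proof}
Assign the labels of $g-2$ layers of $H'$ bijectively to $k$ lifts, in any way. These labels add up to $(g-2)\sigma=\sigma$. By Theorem~\ref{hall}, the last two layers can be assigned so that the lifts have label sums $w_1+\sigma,w_2,\ldots,w_k$. Call the first lift $F'$. If $k$ is odd, we are done.

Let $k$ be even. By Theorem~\ref{thomason}, $H\cup H'$ has a second Hamiltonian factorization $\{J,J'\}$. Each of $J,J'$ necessarily shares an edge with each of $H,H'$. Renaming the vertices within each column leaves $H'[k]$ unchanged. So we may assume from the outset that $F$ has label $w$ on an edge of $H\cap J$, label $\sigma$ on an edge of $H\cap J'$, and label $0$ elsewhere.

Next add a constant to all labels in each layer of $H'$, the $g$ constants having sum $0$. This preserves the label sums, and lets us assume that $F'$ has label $w_1+\sigma$ on an edge of $H'\cap J'$ and label $0$ elsewhere. Now $F\cup F'$ is also the union of a lift of $J$ with sum $\pm w$ and a lift of $J'$ with sum $\pm w_1$.
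\end{proof}

\section{Factorizing $Y[k]\cup gK_k$}\label{core}

In this section, $g\geq7$ is odd, and either $3\nmid g$ or $g\in\{9,15\}$. We choose a $6$-regular graph $Y$ on $\Z_g$ and factorize $Y[k]\cup gK_k$, where $gK_k$ consists of the edges inside the columns. The idea is to put these edges into factors that behave like lifts, so that Theorem~\ref{hall} controls their types as well.

\subsection{The graph $Y$}

Given a graph $Y$ on $\Z_g$ and two paths $P_1,P_2$ in $Y$, let $\widehat Y$ be the following bipartite graph. It has two vertices $c$ and $\ol c$ for each $c\in\Z_g$. Its edges are the {\em rungs} $c\,\ol c$, together with $c\,\ol{d}$ and $d\,\ol c$ for every edge $cd$ of $Y$ outside $P_1\cup P_2$.

\begin{lemma}\label{Y}
There are a $6$-regular graph $Y$ on $\Z_g$, Hamiltonian factorizations $\{H_0,H_1,H_2\}$ and $\{Z_1,J_1,J_2\}$ of $Y$, Hamiltonian cycles $Z_2,Z_3$ of $Y$, and paths $P_i=\langle a_i,m_i,b_i\rangle$ in $H_i$ $(i=1,2)$ with the following properties.
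\begin{enumerate}
\item\label{Y1} The complement of $Y$ in $K_g$ factorizes into $\frac{g-7}{2}$ Hamiltonian cycles.
\item\label{Y2} We can write $J_1=(m_2,\ldots,b_2)$ and $J_2=(m_1,\ldots,b_1)$. Numbering their edges $1,\ldots,g$ in this order, $a_1m_1$ is an even-numbered edge of $J_1$ and $a_2m_2$ is an odd-numbered edge of $J_2$.
\item\label{Y3} $\widehat Y$ has edge-disjoint subgraphs $S_1,S_2$ which together contain all rungs. Each $S_i$ consists of two vertex-disjoint paths of length $g-2$ avoiding $m_i$ and $\ol{m_i}$, one joining $b_i$ to $\ol{a_i}$ and the other joining $\ol{b_i}$ to $a_i$. The remaining edges of $\widehat Y$ split into three sets which, when the bars are erased, list the edges of $Z_1$, $Z_2$ and $Z_3$ respectively.
\item\label{Y4} There are an edge $f$ of $Z_3\cap Z_1\cap H_0$ and an edge $f'$ of $Z_3\cap Z_2$ which is not in $H_0$.
\item\label{Y5} The cycles $Z_1,Z_2,H_0$ can be oriented as follows. The cycle $Z_2$ contains arcs $e,e'$ and a directed path $\langle p_0,p_1,p_2,p_3\rangle$, these five edges being distinct from one another and from $f'$. The cycle $Z_1$ contains the arcs $e,e'$ and the directed path $\langle p_3,p_2,p_1\rangle$. So does $H_0$, except that it may traverse $e'$ backwards.
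\end{enumerate}
\end{lemma}

\begin{proof}
All cycles are oriented as listed. For $g=7$, take $Y=K_7$, $P_1=\langle1,0,6\rangle$, $P_2=\langle5,4,3\rangle$, and
\begin{align*}
H_0&=(0,3,2,6,5,1,4), & Z_1&=(0,3,6,2,5,1,4),\\
H_1&=(1,0,6,4,2,5,3), & Z_2&=(0,3,6,2,4,1,5),\\
H_2&=(3,4,5,0,2,1,6), & Z_3&=(0,4,6,1,2,3,5),\\
J_1&=(4,6,5,0,1,2,3), & J_2&=(0,2,4,5,3,1,6),
\end{align*}
\begin{align*}
S_1&=\langle1,\ol3,3,\ol5,5,\ol6\rangle\cup\langle\ol1,2,\ol2,4,\ol4,6\rangle,\\
S_2&=\langle3,\ol1,1,\ol6,6,\ol5\rangle\cup\langle\ol3,2,\ol0,0,\ol2,5\rangle.
\end{align*}
With bars erased, the remaining edges of $\widehat Y$ are $03$, $04$, $05$, $14$, $15$, $26$, $36$, twice each, and $12$, $16$, $23$, $24$, $25$, $35$, $46$, once each. These are the edges of $Z_1,Z_2,Z_3$. Take $f=04$, $f'=05$, $e=(0,3)$, $e'=(6,2)$ and $\langle p_0,p_1,p_2,p_3\rangle=\langle2,4,1,5\rangle$.

Now let $g\geq9$. We first find a Hamiltonian factorization of $\cay(\Z_g,\{3,4\})$ containing a cycle
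\[
Z_2=(-1,2,\ldots,0,3,\ldots)
\]
in which each of the two gaps contains at least one vertex. If $3\nmid g$, use the cycles of differences $3$ and $4$. If $g=9$, use
\[
Z_2=(8,2,6,1,5,0,3,7,4)\quad\text{and}\quad(6,0,4,1,7,2,5,8,3).
\]
If $g=15$, use
\begin{align*}
Z_2={}&(14,2,5,1,13,10,6,9,12,0,3,7,4,8,11)\\
\text{and}\quad&(0,4,1,12,8,5,9,13,2,6,3,14,10,7,11).
\end{align*}
Let $Y=\cay(\Z_g,\{1,2\})\cup Z_2$. Group the differences $5,6,\ldots,\frac{g-1}{2}$ into consecutive pairs, leaving over at most the unit $\frac{g-1}{2}$. Theorem~\ref{bfm} then gives property~\ref{Y1}.

Let $Z_1=H_0=(-1,0,\ldots,2,3,\ldots)$ be obtained from $Z_2$ by reversing the segment from $2$ to $0$. Take $P_1=\langle2,0,-2\rangle$, $P_2=\langle3,4,5\rangle$, and
\begin{align*}
H_1&=\cay(\Z_g,\{2\}),\\
H_2&=(2,1,0,\ 3,4,\ldots,g-1),\\
J_1&=(4,\ 6,7,\ldots,g-1,\ 1,2,0,3,5),\\
J_2&=(0,1,3,4,2,\ g-1,g-3,\ldots,6,\ 5,7,\ldots,g-2),\\
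Z_3&=(2,1,g-1,0,\ 3,5,\ldots,g-2,\ g-3,g-5,\ldots,4).
\end{align*}
Both $H_1\cup H_2$ and $J_1\cup J_2$ arise from $\cay(\Z_g,\{1,2\})$ by replacing $\{-1,0\}$ and $\{2,3\}$ with $\{-1,2\}$ and $\{0,3\}$. So both are the complement of $Z_1$ in $Y$. The edges in property~\ref{Y2} have numbers $g-3$ and $3$. Next, let
\begin{align*}
S_1={}&\langle2,\ \ol4,4,\ol6,6,\ldots,\ol{g-1},g-1,\ \ol{g-2}\rangle\\
&\cup\langle\ol2,\ 1,\ol1,3,\ol3,\ldots,g-4,\ol{g-4},\ g-2\rangle,\\
S_2={}&\langle\ol5,6,\ldots,g-3,\ \ol{g-2},g-2,\ol{g-1},2,\ol2,3\rangle\\
&\cup\langle5,\ol6,\ldots,\ol{g-3},\ g-1,\ol1,0,\ol0,1,\ol3\rangle,
\end{align*}
where the paths of $S_2$ begin by running through $5,6,\ldots,g-3$ with alternate vertices barred. With bars erased, the remaining edges of $\widehat Y$ are:
\begin{itemize}
\item twice each, $\{-1,0\}$ and the edges of $Z_2$ other than $\{-1,2\}$;
\item once each, $\{-1,2\}$, $\{-1,1\}$, $\{1,2\}$, $\{2,3\}$, $\{-3,-2\}$, and $\{c,c+2\}$ for $2\leq c\leq g-4$.
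\end{itemize}
These are the edges of $Z_1,Z_2,Z_3$. Finally, take $f=\{-1,0\}$ and $f'=\{0,3\}$, let $p_0,\ldots,p_3$ be the first four vertices of $Z_2$, and let $e,e'$ be the two arcs of $Z_2$ following $(0,3)$.
\end{proof}

By property~\ref{Y3}, no edge lies in all three of $Z_1,Z_2,Z_3$.

We now divide the edges of $Y[k]\cup gK_k$ into three graphs $I$, $R$ and $T$. Put $r=\lfloor\frac{k-1}{2}\rfloor$, and choose a set $X$ of $r$ elements with $X\cup(-X)=\Z_k\setminus\{0,\sigma\}$. For each $x\in\Z_k$ and $d\in X$, place a copy of $\widehat Y$ on rows $x$ and $x+d$ by the map $c\mapsto(c,x)$, $\ol c\mapsto(c,x+d)$.

If $k$ is even, $I$ is the $1$-factor with edges $(c,x)(c,x+\sigma)$. If $k$ is odd, $I$ has no edges. The graph $R$ consists of:
\begin{itemize}
\item the four layers of $P_1\cup P_2$;
\item all the copies of $S_1$ and $S_2$;
\item the lifts of $H_1$ and $H_2$ with all labels $0$;
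\item if $k$ is even, the lifts of $J_1$ and $J_2$ with all labels $\sigma$.
\end{itemize}
The graph $T$ consists of all other edges. By Lemma~\ref{Y}, it is the edge-disjoint union of the following $k+r$ lifts:
\begin{itemize}
\item for $i\in\{1,2,3\}$ and $d\in X$, a lift $Z_{i,d}$ of $Z_i$ with labels $\pm d$, where the signs do not depend on $d$;
\item the lift of $H_0$ with all labels $0$;
\item if $k$ is even, the lift of $Z_1$ with all labels $\sigma$.
\end{itemize}

\subsection{Factorizing $R$}

\begin{lemma}\label{R}
Let $w_{i,s}\in\Z_k$ be given for $i\in\{1,2\}$ and $s\in\Z_k$, and put $W_i=\sum_sw_{i,s}$.
\begin{enumerate}
\item If $k$ is odd and $W_1=W_2=0$, or if $k$ and $W_1+W_2$ are both even, then $R$ factorizes into $2k$ factors of types $w_{i,s}$.
\item If $k$ is even, then $R\cup I$ factorizes into a $1$-factor and $2k$ factors of types $w_{i,s}$.
\end{enumerate}
\end{lemma}

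\begin{proof}
If $k$ is even, rename the rows so that $I$ joins row $x$ to row $1-x$. Call $s\in\Z_k$ {\em ordinary} unless $k$ is even and $s=1$. Two distinct rows then carry a copy of $\widehat Y$ exactly when their sum is ordinary, and $2x$ is ordinary for every $x$.

Fix $i$ and an ordinary $s$. Take the copy of $S_i$ on each pair of distinct rows $\{x,s-x\}$, and the path $H_i-m_i$ in each row $x$ with $2x=s$. Their union $A_{i,s}$ consists of $k$ disjoint paths of length $g-2$. These cover all vertices outside column $m_i$, and join $(b_i,x)$ to $(a_i,s-x)$ for every $x$. The graphs $A_{i,s}$ partition the edges of $R$ outside the layers of $P_1\cup P_2$, apart from those in the lifts of $J_1$ and $J_2$ when $k$ is even.

Put $u_{i,s}=w_{i,s}$ for ordinary $s$. If $k$ is even, define $u_{i,1}$ by requiring $\sum_su_{i,s}=\sigma$. In both cases $\sum_s(u_{i,s}+s)=0$. So for each $i$, Theorem~\ref{hall} gives orderings $(y_{i,s})_s$ and $(z_{i,s})_s$ of $\Z_k$ with
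\[
y_{i,s}+z_{i,s}=u_{i,s}+s.
\]
The two layers of $P_i$ are partitioned by the graphs $B_{i,s}$, $s\in\Z_k$, with edges
\[
(a_i,x)(m_i,y_{i,s}-x)\quad\text{and}\quad(m_i,x)(b_i,x+z_{i,s})\qquad(x\in\Z_k).
\]
For ordinary $s$, the $2$-factor $A_{i,s}\cup B_{i,s}$ leads in $g$ steps from $(b_i,x)$ to $(b_i,x+u_{i,s})$. Hence it has type $w_{i,s}$. This settles odd $k$.

Let $k$ be even, and write $u_i,y_i,z_i$ for $u_{i,1},y_{i,1},z_{i,1}$. The unused edges of $R$ form a lift of $J_1$ and a lift of $J_2$. Their matchings are those of $B_{1,1}$ and $B_{2,1}$, and the reflection $x\mapsto1-x$ in every other layer. Follow each lift as in property~\ref{Y2}. We meet $g-1$ reflections $x\mapsto t_j-x$, whose product is the translation by $\sum_j(-1)^jt_j$, and then one translation. So the products around $J_1$ and $J_2$ are the translations by
\[
(y_1-1)-z_2=u_1-z_1-z_2\quad\text{and}\quad(1-y_2)-z_1=-u_2-z_1+z_2.
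\]
By shifting, we may choose $z_1$ and $z_2$ freely. These two values can therefore be made equal to $w_{1,1}$ and $w_{2,1}$ whenever $u_1+u_2+w_{1,1}+w_{2,1}$ is even. This sum has the same parity as $W_1+W_2$, which proves part 1.

For part 2, we may assume that $W_1+W_2$ is odd and, after reordering, that $w=w_{1,1}$ is odd. Apply part 1 with $2w$ in place of $w$, and note that the order of $2w$ is half that of $w$. The cycles of the lift of $J_1$ meet column $m_2$ in the cosets of the subgroup generated by $2w$. The map $x\mapsto1-x$ changes parity, so it arranges these cosets in pairs. Let $m_2c$ be the first edge of $J_1$. For each pair of cosets, choose $x$ in one of them and exchange the edges
\[
(m_2,x)(c,1-x)\quad\text{and}\quad(m_2,1-x)(c,x)
\]
with the two edges of $I$ on the same four vertices. This joins the cycles in pairs, giving a factor of type $w$, and turns $I$ into another $1$-factor.
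\end{proof}

\subsection{Factorizing $T$}

\begin{lemma}\label{T}
For each choice of $X$ there is $\varepsilon\in\Z_k$ with the following property. If $w_1+\cdots+w_{k+r}\in\varepsilon+2\Z_k$, then $T$ factorizes into lifts of types $w_1,\ldots,w_{k+r}$.
\end{lemma}

For odd $k$, the condition on the sum always holds.

\begin{proof}
We redistribute the matchings of six layers among the $k+r$ lifts that make up $T$. Let $\varepsilon$ be the sum of all their labels on edges other than $e$, $e'$, $p_1p_2$ and $p_2p_3$. Modulo $2\Z_k$, this depends neither on orientations nor on how the matchings are distributed. Assign the $w_i$ to the lifts as target sums, giving $w_1$ to the lift of $H_0$.

We begin with the $r$ lifts $Z_{3,d}$. By property~\ref{Y4}, the labels occurring in $T$ on $f$ are all the elements of $\Z_k$, and those on $f'$ are all the elements except $0$ and $\sigma$. For each $Z_{3,d}$, subtract from its target the sum of its labels outside $f$ and $f'$. Since $r<k$, these $r$ values extend to a list of $k$ values with sum $0$. Theorem~\ref{hall} gives distinct labels on $f$ and distinct labels on $f'$ with which every $Z_{3,d}$ attains its target. At most $2r<k$ shifts make one of the $r$ chosen labels on $f'$ equal to $0$ or $\sigma$, so we may assume that none is. Distribute the remaining labels on $f$ and $f'$ arbitrarily among the other lifts that use these edges.

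There remain $k$ lifts, which we index by $\ell\in\Z_k$ and orient as in property~\ref{Y5}. They are exactly the lifts using $e$, $e'$, $p_1p_2$ and $p_2p_3$, and between them they fill these four layers. Let $n_\ell$ be the target of lift $\ell$ minus the sum of its labels on the other edges. By hypothesis, $\sum_\ell n_\ell\in2\Z_k$. Since $k-2r\in\{1,2\}$, there is $\gamma\in\Z_k$ with
\begin{equation}\label{gamma}
\sum_\ell n_\ell+(k-2r)\gamma=0.
\end{equation}
Give lift $\ell$ the label $\ell$ on $(p_1,p_2)$ and the label $\gamma-\ell$ on $(p_2,p_3)$. This contributes $\gamma$ to each of the $r$ lifts of $Z_2$, and $-\gamma$ to each of the other $k-r$ lifts. By \eqref{gamma}, the amounts still missing from the targets have sum $0$, so Theorem~\ref{hall} supplies suitable labels on $e$ and $e'$. Shift them so that the lift of $H_0$ has label $0$ on $e'$. The direction in which $H_0$ traverses $e'$ is then irrelevant, and every lift attains its target.
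\end{proof}

The next lemma removes the parity condition. We use the classical fact that a Latin square of order $k$ with a subsquare of order $q$ exists whenever $1\leq q\leq k/2$ (see \cite{Evans}).

\begin{lemma}\label{T2}
Let $k$ be even, and let $w_1,\ldots,w_{k+r}\in\Z_k$ with $w_1$ even and non-zero. For a suitable choice of $X$, the graph $T\cup I$ factorizes into a $1$-factor and factors of types $w_1,\ldots,w_{k+r}$, all of which, except possibly the first, are lifts.
\end{lemma}

\begin{proof}
Let $t\geq2$ be the order of $w_1$. The subgroup $\Gamma=t\Z_k$ has even order $s=k/t$, so it contains $\sigma$. If $t\geq3$, the cosets $\Gamma$, $1+\Gamma$ and $-1+\Gamma$ are distinct, and we choose $X\supseteq1+\Gamma$. If $t=2$, we choose any $X$.

If Lemma~\ref{T} applies to the given list, we are done. Otherwise it applies with $-1$ in place of $w_1$, and we take the factorization built in its proof. The lift $F$ of $H_0$ has label sum $-1$, so it is a Hamiltonian cycle. We must turn $F$ into a $C_{gt}$-factor without changing the other types.

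Suppose that $t=2$. The edges of $I$ join antipodal vertices of $F$. Delete every $g$-th edge of $F$, leaving $k$ paths with $g$ vertices each. Join each path to the antipodal one by the two edges of $I$ at its ends. This gives a $C_{2g}$-factor of the cubic graph $F\cup I$, and the remaining edges form a $1$-factor.

Suppose that $t\geq3$. Define a permutation $\theta$ of $\Z_k$ by $\theta(x)=x-t$ for $x\in\Gamma$, and $\theta(x)=x$ otherwise. Let $\Lambda$ consist of the indices of $F$ and of the $s$ lifts $Z_{2,d}$ with $d\in1+\Gamma$. Since $k\geq3s\geq2(s+1)$, there is a Latin square on $\Z_k$ with a subsquare of order $s+1$ whose row set is $\Lambda$ and whose column set contains $\Gamma$. Regard row $\ell$ of this square as a permutation $\pi_\ell$ of $\Z_k$. We change the matchings in three layers.
\begin{itemize}
\item On $(p_0,p_1)$, each $Z_{2,d}$ still has its original matching $x\mapsto x\pm d$, with a sign independent of $d$. For $d\in1+\Gamma$, replace it with $x\mapsto\theta^{-1}(x\pm d)$. For fixed $x$, these $s$ values $x\pm d$ form a coset of $\Gamma$, which $\theta$ preserves. So the same edges are used.
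\item On $(p_1,p_2)$, give lift $\ell$ the matching $x\mapsto\pi_\ell(\theta(x))$ if $\ell\in\Lambda$, and $x\mapsto\pi_\ell(x)$ otherwise. We have only permuted columns inside a subsquare, so these matchings partition the layer.
\item On $(p_2,p_3)$, give lift $\ell$ the matching $x\mapsto\pi_\ell^{-1}(x)+\gamma$. These also partition the layer.
\end{itemize}
For $\ell\notin\Lambda$, the permutation induced from column $p_1$ to column $p_3$ is still $x\mapsto x+\gamma$. For $Z_{2,d}$ with $d\in1+\Gamma$, the permutations $\theta^{-1}$ and $\theta$ cancel. So all these lifts keep their types.

Finally, follow $F$ from column $p_1$ towards column $p_2$, against the orientation of $H_0$. The product of its matchings was $x\mapsto x+1$, and is now $x\mapsto\theta(x)+1$. The cycles of this permutation are $(x-t+1,\ldots,x-1,x)$ for $x\in\Gamma$. Hence $F$ has become a $C_{gt}$-factor.
\end{proof}

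\section{Determining $\HWP(v;M,N)$}\label{final}

We first deal with an odd greatest common divisor.

\begin{proof}[Proof of Theorem~\ref{GOP}]
An odd integer at least $7$ which is divisible by neither $9$ nor $15$ has a divisor at least $7$ that is coprime to $3$. So the $N_i$ have a common divisor $g$ of the kind considered in Section~\ref{core}. Put $k=v/g$ and $\eta=\frac{g-7}{2}$. A $C_{N_i}$-factor is a factor of type $v/N_i\in\Z_k$. We must therefore realize a list of $n=(\eta+3)k+r$ types.

By Lemma~\ref{Y}, $K_v$ is the edge-disjoint union of $R$, $T$, $I$ and $\eta$ graphs $H[k]$, where $H$ runs through a Hamiltonian factorization of the complement of $Y$. It suffices to do the following.
\begin{enumerate}
\item[(a)] Remove from the list $\eta$ sublists of length $k$, each with sum $0$.
\item[(b)] Add $\eta\sigma$ to one of the remaining $3k+r$ types, and factorize $R\cup T\cup I$ into factors of the resulting types, together with a $1$-factor if $k$ is even, so that the factor of the altered type is a lift.
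\end{enumerate}
Indeed, we can then adjoin the graphs $H[k]$ one at a time by Lemma~\ref{add}. Each application realizes one of the sublists, and replaces the distinguished lift by one whose type is reduced by $\sigma$. In every case below, the altered type is the last of the $k+r$ types assigned to $T$.

{\em Case 1: $k$ is odd.} Apply Theorem~\ref{egz} $\eta+2$ times to obtain disjoint sublists of length $k$ and sum $0$. This is possible because $2k+r$ types are available at the last step. Use $\eta$ of the sublists for (a). Realize the other two in $R$ by Lemma~\ref{R}(1), and the remaining types in $T$ by Lemma~\ref{T}.

{\em Case 2: $k$ is even and some type is odd.} Some $N_i$ is odd, so some type is even. Set aside one type of each parity, and carry out (a) on the others by Theorem~\ref{egz}. Assign any $k+r-1$ of those left to $T$. Add whichever of the two reserved types makes the parity condition of Lemma~\ref{T} hold, taking the term $\eta\sigma$ into account. Factorize $T$ by Lemma~\ref{T}, and realize the other $2k$ types in $R\cup I$ by Lemma~\ref{R}(2).

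{\em Case 3: $k$ is even and every type is even.} If every type is $0$, the assertion follows from Theorem~\ref{OP}. Otherwise, set aside a non-zero type $w_1$, and carry out (a) on the others by Theorem~\ref{egz}. Assign $w_1$ and any $k+r-1\geq1$ further types to $T$. Choose $X$ and factorize $T\cup I$ by Lemma~\ref{T2}. The other $2k$ types have even sum, so Lemma~\ref{R}(1) realizes them in $R$.
\end{proof}

For an even greatest common divisor we need one more lemma.

\begin{lemma}\label{ladder}
Let $M$ and $N$ be even divisors of $2u$ with $\gcd(M,N)\geq8$, and let $I$ be the $1$-factor $\{(c,0)(c,1)\mid c\in\Z_u\}$. Then $C_u[2]\cup I$ factorizes into a $C_M$-factor, a $C_N$-factor and a $1$-factor.
\end{lemma}

\begin{proof}
For $j\in\Z_2$, let $G_j$ have edges $(c,x)(c+1,x+j)$, so that $C_u[2]=G_0\cup G_1$. Divide $\Z_u$ into intervals of $M/2$ consecutive elements, one of which starts at $0$. Over each interval, $G_0$ induces two disjoint paths, and the edges of $I$ at the two ends close these into an $M$-cycle. This gives a $C_M$-factor. Build a $C_N$-factor from $G_1$ in the same way, using intervals of $N/2$ elements, one of which starts at $2$.

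Let $\delta=\gcd(M,N)/2\geq4$. The first factor uses edges of $I$ only at $c\equiv-1,0\pmod\delta$, and the second only at $c\equiv1,2\pmod\delta$. So the two factors are edge-disjoint, and what remains of the $5$-regular graph $C_u[2]\cup I$ is a $1$-factor.
\end{proof}

We can now prove our main result.

\medskip
\noindent\textbf{Theorem \ref{main}.}
\emph{Let $v,M,N,\alpha,\beta$ be positive integers with $M\neq N$ and $\gcd(M,N)\geq7$. Then $(\alpha,\beta)\in\HWP(v;M,N)$ if and only if \eqref{nec} holds.}

\begin{proof}
Only sufficiency needs proof. If $\gcd(M,N)$ is odd, apply Theorem~\ref{GOP}. Otherwise $\gcd(M,N)\geq8$, and $v=2u$ with $u\geq8$. Write $K_v=K_u[2]\cup I$, and note that $\alpha+\beta=u-1$.

If $u$ is odd, Theorem~\ref{OP} factorizes $K_u$ into Hamiltonian cycles, and hence $K_u[2]$ into copies of $C_u[2]$. When $\alpha$ and $\beta$ are even, apply Theorem~\ref{hagg} to every copy. When they are odd, apply Lemma~\ref{ladder} to one copy and Theorem~\ref{hagg} to the others.

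If $u$ is even, we may assume by symmetry that $\alpha$ is odd and $\beta$ is even. By Theorem~\ref{cubic}, $K_u[2]$ factorizes into $Q[2]$ and $\frac{u-4}{2}$ copies of $C_u[2]$. If $\alpha\geq3$, factorize $Q[2]$ into three $C_M$-factors, and apply Theorem~\ref{hagg} to every copy of $C_u[2]$. If $\alpha=1$, factorize $Q[2]$ into three $C_N$-factors and apply Lemma~\ref{ladder} to one copy. By Theorem~\ref{hagg}, the other copies supply the remaining $u-6$ $C_N$-factors.
\end{proof}

Combining Theorem~\ref{main} with the result of \cite{BDD} for $M\in\{4,6\}$ gives the following.

\begin{cor}
Let $M\geq3$ be a proper divisor of $N$ with $M\notin\{3,5\}$, and let $\alpha,\beta>0$. Then $(\alpha,\beta)\in\HWP(v;M,N)$ if and only if $N\mid v$ and $\alpha+\beta=\lfloor\frac{v-1}{2}\rfloor$.
\end{cor}

The cases $M=3$ and $M=5$ need a different construction. In Lemma~\ref{Y}, each $S_i$ can contain at most $g-3$ of the $g$ rungs, so property~\ref{Y3} cannot hold for $g\leq5$.

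\end{document}
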